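\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ttt}{\otimes}
\newcommand{\tta}{\otimes_A}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cset}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tA}{\tilde A}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\newcommand{\isoto}{\xrightarrow{\sim}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}

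\begin{document}
\title{Holomorphic orbifolds and the Galois isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kirillov's theorem that a holomorphic orbifold
with trivial cocycle has the same representation category as the
Drinfeld double $D(G)$ or, without modularity, its quotient $D(G,H)$.
The argument rests on the Galois isomorphism
$A\ttt A\simeq\bigoplus_{g\in G}A$. It shows both that every simple
module is twisted and that the sum of the simple modules has
endomorphism algebra $D(G,H)$. We also determine what triviality of the
cocycle has to mean when $H\ne G$.
\end{abstract}
\maketitle

\section*{Introduction}

This paper gives a short proof of the main theorem of Kirillov's
\emph{Modular categories and orbifold models} \cite{K1}.

Take a vertex operator algebra (VOA) $\V$ and a finite group $G$ of its
automorphisms. One wants to know the category of modules over the fixed
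subalgebra $\V^G$. For holomorphic $\V$, the answer predicted in
\cite{DVVV,DPR} is the category of modules over the Drinfeld double of
$G$, twisted by a $3$-cocycle $\om$. Kirillov treated the case of trivial
$\om$ by viewing $\V$ as a commutative algebra $A$ in $\C=\Rep\V^G$. He
embeds $\Rep G$ in $\C$ using Tannaka reconstruction, and attaches a
group element to each simple $A$-module by a graphical trace computation.
He then repeats the first step with $D(G)$ in place of $G$, and concludes
by classifying subcategories of $\Rep D(G)$.

Later proofs take one of two routes. The first makes $\Rep A$ into a
braided $G$-crossed category and identifies $\C$ with its
equivariantization \cite{K2,M1,DGNO2,McR}. The second, for modular $\C$,
identifies $\C$ with the Drinfeld center of $\Rep A$ using the dimension
theory of fusion categories \cite[Theorem~4.5]{DGNO1}; see also
\cite{LKW,DNR}. Both routes also handle nontrivial $\om$, which we do not
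consider.

The proof below needs none of these tools. We begin by showing, as in
field theory, that the maps $a\ttt b\mapsto a\,g(b)$ form an isomorphism
$A\ttt A\simeq\bigoplus_gA$. This has two consequences. First, the two
right actions that the braiding puts on a simple left module differ by an
element of $G$, so the module is twisted. Second, every morphism in $\C$
between modules is uniquely a sum of semilinear ones, which computes the
endomorphism algebra of the sum $\tA$ of all simple modules. The
equivalence is then $M\mapsto\Hom(M,\tA)^*$, with tensor structure given
by multiplication in $\tA$. We obtain Kirillov's theorem in the following
form.

\begin{theorem*}
Let $G$ be a finite group of automorphisms of a VOA $\V$. Suppose that
\begin{enumerate}
\item $\V$ is irreducible and is the only irreducible $\V$-module;
\item $\Rep\V^G$ is a semisimple rigid balanced braided tensor category;
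\item the $\V^G$-module $\V$ has finite length;
\item the class $\om\in H^3(G,\Cset^\times)$ of the twisted modules is
trivial.
\end{enumerate}
Then there is a normal subgroup $H\subset G$ such that $\Rep\V^G$ is
braided equivalent to the category of modules over
$D(G,H)=\Cset[G]\ltimes\F(H)$. If $\Rep\V^G$ is modular, then $H=G$ and
$\Rep\V^G\simeq\Rep D(G)$.
\end{theorem*}

Hypothesis (4) needs a comment. The class $\om$ is built from a
$g$-twisted module $X_g$ for every $g\in G$, whereas $H$ is the set of $g$
for which $X_g$ exists in $\C$. For modular $\C$ we prove $H=G$ without
using (4), so there is no ambiguity. For $H\ne G$ the meaning of (4) is
left open in \cite{K1}, whose construction uses all the $X_g$. We prove
the theorem under both of the following readings:
\begin{enumerate}
\item[(a)] the missing $X_g$ exist in a larger category, and $\om$ is
trivial there;
\item[(b)] all the phase factors attached to the existing $X_g$ are
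trivial.
\end{enumerate}
These turn out to be equivalent, and each is also \emph{necessary} for an
equivalence that takes $A$ to the algebra of functions $\F(G)$
(Theorem~\ref{t:converse}). It is not enough to ask that the class in
$H^3(H,\Cset^\times)$ be trivial: with that hypothesis the categorical
theorem is false (Example~\ref{x:counter}).

Several ingredients are borrowed. The Galois isomorphism is usually
deduced from $A\simeq\F(G)$; our direct proof adapts the Dedekind--Artin
argument (compare \cite{CHR}, and \cite{DNRX} for the finiteness of $G$).
The two bimodule structures on a module come from $\alpha$-induction,
which is related to automorphisms in \cite{M2,FFRS}. The algebra $\tA$
and its $D(G)$-action are Kirillov's, and dualities between doubles and
sums of twisted modules go back to \cite{DM,DY,MT}. We construct the
action in the manner of Miyashita and Ulbrich \cite{Mi,U}. The argument
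that modularity forces $H=G$ is a variant of the one in \cite{K1,K2}. What
we contribute is the direct path from the Galois isomorphism to the
equivalence, and the exact hypothesis for $H\ne G$.

As in \cite{K1}, VOAs enter only through the dictionary of
\cite{KO,HKL}: the extension $\V$ is a commutative algebra $A$ in
$\Rep\V^G$, the group $G$ acts on it with $A^G=\one$, and $\V$-modules
are the same as local $A$-modules. Apart from this we use only the formal
facts about modules recalled in Section~\ref{s:prelim}. No result of
\cite{K1} is used.

\section{Preliminaries}\label{s:prelim}

Let $\C$ be a $\Cset$-linear semisimple rigid braided tensor category,
with objects of finite length and finite-dimensional spaces of morphisms.
We take $\C$ to be strict and write $c$ for the braiding. A balancing is
needed only to say what ``modular'' means. Fix a commutative associative
algebra $A$ in $\C$, with multiplication $\mu$ and unit $\iota$. Fix also
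a group $G$ of automorphisms of $A$ such that $\iota$ identifies $\one$
with $A^G$.

The following facts are formal; see \cite[Theorems~1.5 and~1.6]{KO} and
\cite[Section~8.8]{EGNO}. Let $\Rep A$ be the category of left
$A$-modules $(X,\ell)$, called simply \emph{modules}. Each of the
morphisms
\[
r=\ell\circ c_{A,X}^{-1},\qquad r'=\ell\circ c_{X,A}
\]
is a right action making $X$ a bimodule. Unless we say otherwise, we use
$r$. Then $\Rep A$ is a full monoidal subcategory of the category of
bimodules, with product $\tta$ and unit $A$. The free module functor
$M\mapsto A\ttt M$ is monoidal, and $\Hom_A(A\ttt M,X)=\Hom(M,X)$. A
module is \emph{local} if $r=r'$.

\begin{assumption}\label{a:hol}
The algebra $A$ is \emph{holomorphic}: it is a simple module, and every
simple local module is isomorphic to it.
\end{assumption}

We call any morphism $x\colon M\to X$ an \emph{element} of $X$. Let
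$p\colon X\ttt Y\to Z$ be a multiplication, an action, or the projection
onto $X\tta Y$. For elements $x,y$ of $X,Y$ we write
$x\cdot y=p\circ(x\ttt y)$. These products are associative.

\begin{definition}
Let $x$ have source $M$, and let $y,y'$ have source $N$. We say that $x$
\emph{carries} $y$ to $y'$ if
\[
x\cdot y=(y'\cdot x)\circ c_{M,N}.
\]
\end{definition}

For example, the definition of $r$ says that
\begin{equation}\label{e:comm}
\text{every element of $A$ carries every element of a module to itself.}
\end{equation}
By naturality of $c$, the relation is preserved when $x$, or the pair
$y,y'$, is precomposed with a morphism. It can be tested after
precomposing with an epimorphism.

\begin{lemma}\label{l:hex}
\begin{enumerate}
\item If $x$ carries $y$ to $y'$ and $z$ to $z'$, then it carries
$y\cdot z$ to $y'\cdot z'$.
\item If $x_2$ carries $y$ to $y'$ and $x_1$ carries $y'$ to $y''$, then
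$x_1\cdot x_2$ carries $y$ to $y''$.
\end{enumerate}
\end{lemma}
\begin{proof}
The hypotheses give
\begin{align*}
x\cdot y\cdot z&=(y'\cdot z'\cdot x)\circ(1\ttt c)(c\ttt1),\\
x_1\cdot x_2\cdot y&=(y''\cdot x_1\cdot x_2)\circ(c\ttt1)(1\ttt c),
\end{align*}
and the hexagon axioms turn each pair of braidings into a single one.
\end{proof}

\section{The untwisted sector}\label{s:galois}

In this section we use only that $A$ is a simple module. For a right
module or bimodule $X$, let $X[g]$ be $X$ with its right action
precomposed with $1\ttt g$.

\begin{theorem}\label{t:galois}
The group $G$ is finite, and the morphisms $\mu\circ(1\ttt g)$ are the
components of an isomorphism of bimodules
\[
\gamma\colon A\ttt A\isoto\bigoplus_{g\in G}A[g].
\]
\end{theorem}
\begin{proof}
The bimodules $A[g]$ are simple. They are pairwise non-isomorphic: an
isomorphism $A[g]\to A[h]$ is an endomorphism of the simple left module
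$A$, hence a scalar, which forces $g=h$. Each $\mu\circ(1\ttt g)$ is a
bimodule morphism onto $A[g]$. So $A\ttt A$ maps onto the sum of any
finitely many of the $A[g]$. Since $A\ttt A$ has finite length, $G$ is
finite and $\gamma$ is onto.

The projector $|G|^{-1}\sum_g g$ onto $A^G=\one$ has the form $\iota\eps$
with $\eps\colon A\to\one$ and $\eps\iota=\id$. Let $\beta\colon A\to A^*$
correspond to the pairing $\eps\mu$. By associativity $\ker\beta$ is an
ideal, and it does not contain the unit. Thus $\beta$ is a monomorphism.

Now let $K=\ker\gamma$. The components of $\gamma$ add up to
$|G|\,(1\ttt\eps)$, so $1\ttt\eps$ vanishes on $K$. As $K$ is a right
submodule, $1\ttt\eps\mu$ vanishes on $K\ttt A$. By rigidity this says
that the monomorphism $1\ttt\beta$ vanishes on $K$. Hence $K=0$.
\end{proof}

Let $X$ be a bimodule with right action $\rho$. Applying $X\tta-$ to
$\gamma$ gives an isomorphism of bimodules
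\begin{equation}\label{e:galoisX}
X\ttt A\isoto\bigoplus_{g\in G}X[g]
\quad\text{with components }\rho\circ(1\ttt g).
\end{equation}
Here $A$ acts on $X\ttt A$ from the left through $X$, and from the right
through the second factor.

A morphism $u$ in $\C$ between modules is \emph{$g$-semilinear} if
$u(x\cdot a)=ux\cdot ga$ for all elements $x$ of its source and $a$ of
$A$.

\begin{corollary}\label{c:galois}
\begin{enumerate}
\item The category $\Rep A$ is semisimple and rigid.
\item Every morphism in $\C$ between two modules is uniquely a sum
$\sum_{g\in G}u_g$ with $u_g$ $g$-semilinear.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) Being a component of $\gamma$, the map $\mu$ has a bimodule section.
So every module $X$ is a direct summand of the free module $A\ttt X$.
Free modules are projective because $\C$ is semisimple. They have duals
because the free module functor is monoidal. Both properties pass to
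direct summands.

(2) Morphisms $X\to Y$ in $\C$ are the restrictions of right linear maps
$X\ttt A\to Y$. By \eqref{e:galoisX}, these correspond to families of
right linear maps $u_g\colon X[g^{-1}]\to Y$, that is, of $g$-semilinear
maps. The restriction to $X$ of such a family is $\sum_g u_g$.
\end{proof}

\section{Example: $D(G,H)$}\label{s:double}

Let $H$ be a normal subgroup of $G$. The algebra $D(G,H)$ has basis
$g\de_h$ with $g\in G$, $h\in H$. The $\de_h$ are orthogonal idempotents
with sum $1$, and $g\de_hg^{-1}=\de_{ghg^{-1}}$. An object of
$\Rep D(G,H)$ is thus a finite-dimensional $G$-module
$V=\bigoplus_{h\in H}V_h$ with $gV_h=V_{ghg^{-1}}$. In a tensor product,
$G$ acts diagonally and degrees multiply. The braiding is
\[
\check R(v\ttt w)=hw\ttt v,\qquad v\in V_h .
\]
This is a full braided subcategory of $\Rep D(G)=\Rep D(G,G)$.

Let $V^\vee$ be the contragredient $G$-module, graded by
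$(V^\vee)_h=(V_h)^*$. The functor $V\mapsto V^\vee$ is an
anti-equivalence with $(V\ttt W)^\vee=V^\vee\ttt W^\vee$. Since
$\check R^{-1}(w\ttt v)=v\ttt h^{-1}w$ for $v\in V_h$, we have
\begin{equation}\label{e:transpose}
\bigl(\check R_{V,W}^{-1}\bigr)^\vee=\check R_{V^\vee,W^\vee}.
\end{equation}

The model for $A$ is the algebra $\F(G)$ of functions on $G$. It is
placed in degree $1$ and made a $G$-module by $k\de_y=\de_{ky}$. An
element $g\in G$ acts on this algebra by the automorphism
$\de_y\mapsto\de_{yg^{-1}}$.

\section{Twisted modules}\label{s:twisted}

\begin{definition}
A module $X$ is \emph{$g$-twisted} if its elements carry every element
$a$ of $A$ to $ga$. Equivalently, $r=r'\circ(1\ttt g)$.
\end{definition}

This agrees with the definition in \cite{K1}. The $1$-twisted modules are
the local ones, and submodules of $g$-twisted modules are $g$-twisted.

\begin{theorem}\label{t:twisted}
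A nonzero module is $g$-twisted for at most one $g\in G$. A simple module
$X$ is $g$-twisted for some $g=g(X)$.
\end{theorem}
\begin{proof}
Let $X'$ be the bimodule $(X,\ell,r')$. By \eqref{e:galoisX}, the maps
$r'\circ(1\ttt g)$ are the components of an isomorphism
$X\ttt A\simeq\bigoplus_gX'[g]$. So they are distinct if $X\neq0$.

The action $r$ is a nonzero bimodule morphism from $X\ttt A$ to
$(X,\ell,r)$. Hence there is a nonzero bimodule morphism
$X'[g]\to(X,\ell,r)$ for some $g$. If $X$ is simple, this morphism is a
scalar, so the two right actions coincide.
\end{proof}

\begin{theorem}\label{t:group}
The map $X\mapsto g(X)$ is a bijection from the isomorphism classes of
simple modules onto a normal subgroup $H\subset G$. If $X_h$ denotes the
simple $h$-twisted module, then $X_g\tta X_h\simeq X_{gh}$ for
$g,h\in H$.
\end{theorem}
\begin{proof}
By Lemma~\ref{l:hex}(2), the tensor product of a $g$-twisted and an
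$h$-twisted module is $gh$-twisted. Let $X$ be simple. Its dual $X^*$ in
$\Rep A$ is simple too, and $X\tta X^*$ contains $A$. Therefore
$g(X)g(X^*)=1$. So $X\tta X^*$ and $X^*\tta X$ are local, and by
Assumption~\ref{a:hol} they are sums of copies of $A$. Each has just one
summand, because
\[
\Hom_A(A,X\tta X^*)\simeq\End_A(X)\simeq\Hom_A(X^*\tta X,A).
\]
Thus simple modules are invertible. Their classes form a group, on which
$X\mapsto g(X)$ is a homomorphism. It is injective by
Assumption~\ref{a:hol}. Its image is normal, since precomposing the action
with $k^{-1}\in G$ turns an $h$-twisted module into a $khk^{-1}$-twisted
one.
\end{proof}

\begin{theorem}\label{t:modular}
If $\C$ is modular, then $H=G$.
\end{theorem}
\begin{proof}
Let $j\colon B\to A$ be the inclusion of $B=A^H$. On $X_h$ we have
$\ell(h\ttt1)c_{X_h,A}c_{A,X_h}=\ell$, and $hj=j$. Hence
\[
\ell(j\ttt1)\,c_{X,B}\,c_{B,X}=\ell(j\ttt1)
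\]
for every simple module $X$, and so for every module. Take $X=A\ttt M$
and restrict to $B\ttt\one\ttt M$, where $\ell(j\ttt1)$ becomes the
monomorphism $j\ttt1_M$. We get $c_{M,B}c_{B,M}=\id$ for all $M\in\C$.

So for a simple subobject $L\subset B$, the row
$s_{L,M}=\dim L\,\dim M$ of the $s$-matrix is proportional to the row of
$\one$. Modularity forces $L\simeq\one$. As
$\Hom(\one,A)=\End_A(A)=\Cset$, this gives $A^H=\one$. Now
Theorem~\ref{t:galois} applies to both $H$ and $G$, so
$A^{\oplus|H|}\simeq A\ttt A\simeq A^{\oplus|G|}$.
\end{proof}

\section{The twisted sectors}\label{s:main}

Put $\tA=\bigoplus_{h\in H}X_h$, with $X_1=A$. Choose isomorphisms of
modules $m_{g,h}\colon X_g\tta X_h\to X_{gh}$ for $g,h\in H$. Then
\[
m_{g,hk}(1\ttt m_{h,k})=\om(g,h,k)\,m_{gh,k}(m_{g,h}\ttt1)
\]
defines a $3$-cocycle $\om$ on $H$. Rescaling the $m_{g,h}$ changes it by
an arbitrary coboundary.

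If its class is trivial, we can arrange that $\om\equiv1$ and, after
multiplying all $m_{g,h}$ by one scalar, that $m_{1,1}=\mu$. Then
$m_{1,h}=\lambda\ell$ for a scalar $\lambda\neq0$, and associativity gives
$\lambda^2=\lambda$. So $m_{1,h}=\ell$, and likewise $m_{h,1}=r$. We call
such a family $m$ a \emph{multiplication}. It makes $\tA$ an associative
algebra in $\C$ with subalgebra $A$.

Here are the readings (a) and (b) of the introduction in precise form.

\begin{definition}\label{d:a}
We say that \emph{$\om$ is trivial on $G$} if $\C$ is a full braided
subcategory, closed under direct summands, of a category $\C'$ with the
following properties. The triple $(\C',A,G)$ satisfies the assumptions of
Section~\ref{s:prelim}, it has a simple $g$-twisted module for every
$g\in G$, and its class $\om\in H^3(G,\Cset^\times)$ is trivial.
\end{definition}

When $H=G$, this just says that the class $\om$ of $\C$ is trivial.

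\begin{definition}\label{d:b}
A \emph{trivialization} of $\tA$ is a multiplication together with an
action $\ph$ of $G$ on $\tA$ by algebra automorphisms such that
\begin{enumerate}
\item $\ph_g|_A=g$ and $\ph_g(X_h)=X_{ghg^{-1}}$ for $g\in G$, $h\in H$;
\item for $h\in H$, the elements of $X_h$ carry every element $y$ of
$\tA$ to $\ph_hy$.
\end{enumerate}
\end{definition}

In general these identities hold only up to scalars. Those scalars are
the phase factors of \cite{K1}; their cohomological description
\cite{N} will not be needed.

\begin{lemma}\label{l:cancel}
Fix a multiplication, and let $x\colon X_h\to\tA$ be the inclusion. For
every $M\in\C$, the maps $v\mapsto x\cdot v$ and $v\mapsto v\cdot x$ are
bijections from $\Hom(M,\tA)$ onto the left linear maps $X_h\ttt M\to\tA$
and onto the right linear maps $M\ttt X_h\to\tA$, respectively.
\end{lemma}
\begin{proof}
We have $\Hom(M,\tA)=\Hom_A(A\ttt M,\tA)$. Since $X_h$ is an invertible
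bimodule, $X_h\tta-$ is an autoequivalence of the category of left
modules. It takes $A\ttt M$ to $X_h\ttt M$, and it takes $\tA$ to a module
which $m$ identifies with $\tA$. The resulting bijection is
$v\mapsto x\cdot v$. For the other map use $-\tta X_h$ on right modules.
\end{proof}

\begin{theorem}\label{t:action}
If $\om$ is trivial on $G$, then $\tA$ has a trivialization.
\end{theorem}
\begin{proof}
Assume first that $H=G$, and fix a multiplication. Let
$x\colon X_g\to\tA$ be the inclusion, and put
$w=m\circ c_{X_g,\tA}^{-1}\colon\tA\ttt X_g\to\tA$. This map is right
linear. Indeed, with $a=\id_A$ and $y=\id_{\tA}$, naturality and the
hexagon axiom give
\begin{align*}
w(1\ttt r)\,c_{X_g\ttt A,\tA}&=x\cdot a\cdot y,\\
r(w\ttt1)\,c_{X_g\ttt A,\tA}&=(x\cdot y\cdot a)\circ(1\ttt c_{A,\tA}),
\end{align*}
and the right sides agree by \eqref{e:comm}. By Lemma~\ref{l:cancel},
$w=\ph_g\cdot x$ for some $\ph_g\in\End(\tA)$. In other words, $x$ carries
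every element $y$ of $\tA$ to $\ph_gy$. By the same lemma it carries $y$
to nothing else.

The remaining properties follow from this uniqueness. We have
$\ph_g|_A=g$ because $X_g$ is $g$-twisted, and $\ph_1=\id$ by
\eqref{e:comm}. Lemma~\ref{l:hex}(1) shows that $\ph_g$ is multiplicative.
Lemma~\ref{l:hex}(2) shows that $\ph_g\ph_h=\ph_{gh}$, since
$X_g\ttt X_h\to X_{gh}$ is onto. Finally, if $y$ lies in $X_h$, then
$\ph_gy\cdot x$ lies in $X_{gh}$. So by Lemma~\ref{l:cancel} the
components of $\ph_gy$ outside $X_{ghg^{-1}}$ vanish.

In general, carry out this construction in $\C'$. The simple modules in
$\C$ are the $X_h$ with $h\in H$. As $H$ is a normal subgroup, their sum
is a subalgebra stable under every $\ph_g$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{t:main}
Suppose that $\om$ is trivial on $G$, or that $\tA$ has a trivialization.
Then $\End(\tA)\simeq D(G,H)$, and
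\[
\Phi(M)=\Hom(M,\tA)^\vee
\]
is an equivalence of braided tensor categories $\C\isoto\Rep D(G,H)$. If
$\C$ is modular, then $H=G$ and $\C\simeq\Rep D(G)$.
\end{theorem}
\begin{proof}
By Theorem~\ref{t:action} we may fix a trivialization. Write
$\Psi(M)=\Hom(M,\tA)$.

\emph{Equivalence.} The projections $p_h$ onto the $X_h$ form a basis of
$\End_A(\tA)$. Since $\ph_g$ is invertible and $g$-semilinear, the
$\ph_gp_h$ with $h\in H$ form a basis of the $g$-semilinear endomorphisms.
By Corollary~\ref{c:galois}(2), all the $\ph_gp_h$ together form a basis
of $\End(\tA)$. As $\ph_gp_h\ph_g^{-1}=p_{ghg^{-1}}$, the map
$g\de_h\mapsto\ph_gp_h$ is an isomorphism $D(G,H)\simeq\End(\tA)$.

Every simple $L\in\C$ is contained in the module $A\ttt L$, hence in
$\tA$. So $\End(\tA)$ is a product of matrix algebras, one for each $L$,
and its simple modules are the $\Psi(L)$. Therefore $\Psi$ is an
anti-equivalence from $\C$ to $\Rep D(G,H)$.

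\emph{Tensor structure.} Define
\[
J\colon\Psi(M)\ttt\Psi(N)\to\Psi(M\ttt N),\qquad u\ttt v\mapsto u\cdot v.
\]
This map is natural, associative, graded and $G$-equivariant, and
$\Psi(\one)=\Cset\iota$ is a unit for it. To see that it is bijective,
write $A\ttt M\simeq\bigoplus_iX_{h_i}$. The projections onto the summands
restrict on $M$ to a basis $\{u_i\}$ of $\Psi(M)$. Moreover,
\[
\Psi(M\ttt N)=\Hom_A(A\ttt M\ttt N,\tA)
=\bigoplus_i\Hom_A(X_{h_i}\ttt N,\tA).
\]
By Lemma~\ref{l:cancel}, $v\mapsto u_i\cdot v$ is a bijection from
$\Psi(N)$ onto the $i$th summand.

\emph{Braiding.} For $u\in\Psi(M)_h$ and $v\in\Psi(N)$,
Definition~\ref{d:b}(2) says that
$u\cdot v=(\ph_hv\cdot u)\circ c_{M,N}$. That is,
$J=\Psi(c_{M,N})\circ J\circ\check R$. So $J$ identifies $\Psi(c_{M,N})$
with $\check R^{-1}$. By \eqref{e:transpose}, $\Phi$ is a braided tensor
equivalence.

The last assertion is Theorem~\ref{t:modular}.
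\end{proof}

For $\C=\Rep\V^G$ and $A=\V$, this is the theorem of the introduction.

\section{$D(G,H)$ revisited}\label{s:converse}

The proof is complete. It remains to show that its hypothesis cannot be
weakened.

\begin{theorem}\label{t:converse}
The following are equivalent:
\begin{enumerate}
\item[(a)] $\om$ is trivial on $G$;
\item[(b)] $\tA$ has a trivialization;
\item[(c)] there is a braided equivalence $\C\simeq\Rep D(G,H)$ that takes
the algebra $A$, with its action of $G$, to $\F(G)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The implication (a)$\Rightarrow$(b) is Theorem~\ref{t:action}.

Assume (b). The space $\Psi(A)=\End(\tA)p_1$ lies in degree $1$ and has
the elements $g\in G$ as a basis. The group $G$ acts on it by left
multiplication, and the automorphisms of $A$ act by right multiplication.
Also $\Psi(\mu)g=g\circ\mu=J(g\ttt g)$. Dualizing, we get $\Phi(A)=\F(G)$,
which is (c).

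Assume (c). We check that $\C'=\Rep D(G)$ and $A=\F(G)$ satisfy
Definition~\ref{d:a}. The group $G$ permutes the subspaces $\de_yX$ of a
module $X$ simply transitively, so $X\mapsto\de_1X$ identifies $\Rep A$
with $G$-graded vector spaces. Consider the associative algebra
$\F(G)\ttt\Cset[G]$ in $\C'$, where $G$ acts on the first factor and
$\de_y\ttt g$ has degree $ygy^{-1}$. Its summands $X_g=\F(G)\ttt g$ are
exactly the simple modules. For $x=\de_y\ttt g$, the map $r'(1\ttt g)$
sends $x\ttt\de_z$ to $\de_{ygy^{-1}zg^{-1}}\cdot x$. This is $x$ if $z=y$
and $0$ otherwise, so $X_g$ is $g$-twisted. Thus $A$ is holomorphic in
$\C'$, every $g\in G$ occurs, and the algebra structure shows that $\om$
is trivial.
\end{proof}

\begin{example}\label{x:counter}
Triviality of the class in $H^3(H,\Cset^\times)$ does not suffice. Let
$\C$ be the category of vector spaces graded by $\Gamma=\Z/4\times\Z/2$.
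In degrees $(a,b)$ and $(a',b')$, let the braiding be $(-1)^{ab'}$ times
the flip, and take the balancing $(-1)^{ab}$. Let
$E\simeq(\Z/2)^2$ be the subgroup where $a$ is even. Then $A=\Cset[E]$ is
a commutative algebra with trivial twist, and $G=\Hom(E,\Cset^\times)$
acts on it with $A^G=\one$.

There are two simple modules, $A$ and $X=\Cset[(1,0)+E]$. The module $X$
is not local, since the double braiding in degrees $(0,1)$ and $(1,0)$ is
$-1$. So $A$ is holomorphic and $|H|=2$. As $c_{A,X}$ is the flip, the
group algebra $\Cset[\Gamma]=A\oplus X$ gives a multiplication on $\tA$.
Hence $\om$ is trivial on $H$.

However, $\C$ has an invertible object of order $4$. For any subgroup
$K\subset G$, the simple $D(G,K)$-modules form the group $K\times E$, of
exponent $2$. So $\C$ is not tensor equivalent to any $\Rep D(G,K)$. This
example concerns the categorical theorem; we do not claim that $\C$ is the
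full module category of a VOA.
\end{example}

\end{document}
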